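\documentclass{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{visibility}{Visibility lemma}

\newcommand{\R}{{\mathbb R}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\set}[2]{ \left\{ #1 \ \left| \ #2 \right. \right\} }

\title{An averaged Oberlin condition for convolution with convex hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\sigma$ be surface measure on a smooth, closed, convex hypersurface of finite line type in $\R^n$. For $1 < p \leq q \leq 2$, it is shown that convolution with $\sigma$ maps $L^p$ to $L^q$ if and only if $\int \sigma(z+R)^{q-1} d\sigma(z) \lesssim |R|^{q/p-1}$ for all centered ellipsoids $R$. The result holds in every dimension, needs no homogeneity or analyticity, and includes all endpoints. The range $p \geq 2$ follows by duality. When the hypersurface has a point whose caps of height $\delta$ have area $\gtrsim \delta^{\nu}$ for some $\nu < 1/3$, the entire type set is obtained. For smooth convex hypersurfaces which are not of finite line type, the criterion is shown to be correct in the range $q \leq 2$ up to endpoints.
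\end{abstract}

Let $S$ be the boundary of a convex body in $\R^n$, $n \geq 2$. It is assumed throughout that $S$ is $C^\infty$, and its surface measure is denoted by $\sigma$. The subject of this paper is the averaging operator
\[ Tf(x) := \int_S f(x-z) \, d\sigma(z), \]
and the problem is to identify its type set, that is, the set of points $(\frac1p,\frac1q)$ for which $T$ maps $L^p(\R^n)$ boundedly to $L^q(\R^n)$. When the Gaussian curvature never vanishes, the answer is a closed triangle, by the work of Strichartz \cite{strichartz} and Littman \cite{littman}. Iosevich, Sawyer, and Seeger \cite{iss} took up the problem for convex hypersurfaces of finite line type, the class for which Bruna, Nagel, and Wainger \cite{bnw} had estimated the Fourier transform of $\sigma$. They obtained $L^p$--$L^q$ bounds in terms of the multitype. Those bounds are not always sharp, even in $\R^3$ (see Dendrinos and Zimmermann \cite{dz}), and a necessary and sufficient condition has been lacking.

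The purpose of the present paper is to give such a condition whenever $p$ and $q$ lie on the same side of $2$. It is the requirement that
\begin{equation}
\int_S \sigma(z+R)^{q-1} \, d\sigma(z) \leq A \, |R|^{\frac{q}{p}-1} \quad \mbox{for all ellipsoids } R. \label{avg}
\end{equation}
Here and below, ellipsoids are centered at the origin and have nonempty interior.

\begin{theorem} \label{main}
Suppose that $S$ is of finite line type and that $1 < p \leq q \leq 2$. Then $T$ is bounded from $L^p(\R^n)$ to $L^q(\R^n)$ if and only if \eqref{avg} holds for some finite $A$. The least such $A$ is comparable to $\|T\|_{p \to q}^q$, with constants depending only on $S$, $p$, and $q$.
\end{theorem}

\begin{theorem} \label{smooth}
Let $S$ be any $C^\infty$ closed convex hypersurface and let $1 < p < q \leq 2$. If $T$ is bounded from $L^p$ to $L^q$, then \eqref{avg} holds. If \eqref{avg} holds, then $T$ is bounded from $L^r$ to $L^q$ for every $r$ with $p < r \leq q$.
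\end{theorem}

A convolution operator maps $L^p$ to $L^q$ exactly when it maps $L^{q'}$ to $L^{p'}$, so both theorems have counterparts for $2 \leq p \leq q < \infty$.

Earlier sharp results for degenerate hypersurfaces in dimensions $n \geq 3$ have generally relied on some form of homogeneity. Iosevich and Sawyer \cite{is} considered graphs of homogeneous functions, and Ferreyra, Godoy,and Urciuolo \cite{fgu} treated the graphs of $\sum |\zeta_i|^{a_i}$ in all dimensions. In $\R^3$, mixed homogeneous polynomials (not necessarily convex) were studied in \cite{dz}, and Schwend \cite{schwend} found their exact range of restricted weak-type estimates. See also Greenblatt \cite{greenblatt} for estimates in $\R^3$ expressed through the Hessian determinant.

\subsection{Applications to the full type set}

The inequality \eqref{avg} is an averaged form of the affine-invariant condition
\begin{equation}
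\sigma(y+R) \leq C |R|^{\alpha} \quad \mbox{for all } y \in \R^n \mbox{ and all ellipsoids } R, \label{oberlin}
\end{equation}
which Oberlin \cite{oberlin} used, with $\alpha = \frac{n-1}{n+1}$, to study the $L^{\frac{n+1}{n}}$--$L^{n+1}$ estimate. For any $1 < p \leq q < \infty$, \eqref{avg} is necessary for boundedness and implies \eqref{oberlin} with $\alpha = \frac1p - \frac1q$ (lemma \ref{necessity}). When $p \leq 2 \leq q$ and $\alpha$ is small, the weaker condition is already sufficient.

\begin{theorem} \label{middle}
Suppose that $S$ is of finite line type, that $p \leq 2 \leq q$, and that $\alpha := \frac1p - \frac1q < \frac14$. Then $T$ is bounded from $L^p$ to $L^q$ if and only if \eqref{oberlin} holds.
\end{theorem}

Theorem \ref{middle} comes from the scaling method of \cite{is}, \cite{iss}, and no novelty is claimed for that argument. It is proved here because, in combination with theorem \ref{main}, it solves the problem completely for hypersurfaces having a sufficiently flat point. Let $B(z,\delta)$ be the set of points of $S$ within distance $\delta$ of the tangent hyperplane at $z$.

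\begin{theorem} \label{full}
Suppose that $S$ is of finite line type and that $\sigma(B(z,\delta)) \gtrsim \delta^\nu$ as $\delta \to 0$ for some $z \in S$ and some $\nu < \frac13$. Then, for all $1 < p \leq q < \infty$, $T$ is bounded from $L^p$ to $L^q$ if and only if \eqref{avg} holds both for $(p,q)$ and for $(q',p')$.
\end{theorem}
\begin{proof}
Necessity is lemma \ref{necessity}, and sufficiency for $q \leq 2$ or $p \geq 2$ is theorem \ref{main}. If $p < 2 < q$, then \eqref{oberlin} holds with $\alpha = \frac1p - \frac1q$. The projection of $B(z,\delta)$ onto the tangent hyperplane is convex, so $B(z,\delta)$ lies in a translate of an ellipsoid of volume $\lesssim \delta \, \sigma(B(z,\delta))$. It follows that $\delta^{\nu(1-\alpha)} \lesssim \delta^\alpha$. Hence $\alpha \leq \frac{\nu}{1+\nu} < \frac14$, and theorem \ref{middle} applies.
\end{proof}

For a general hypersurface of finite line type, these results do not settle the pairs with $p < 2 < q$ and $\frac1p - \frac1q \geq \frac14$. No claim is made about the sufficiency of \eqref{avg} in that region.

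\subsection{Geometric testing conditions}

In effect, \eqref{avg} says that $T$ is bounded on characteristic functions of ellipsoids. The passage from an arbitrary function to ellipsoids rests on the visibility method of Guth \cite{guth}, as developed by Zhang \cite{zhang} and Zorin-Kranich \cite{zk}. Gressman \cite{gressman} gave a continuous version of that method and used it to characterize, by a testing condition, the boundedness of algebraic Radon-like transforms on a particular scaling line. His visibility lemma is the main external ingredient below.

That lemma depends on B\'ezout's theorem, so it does not apply directly to a hypersurface which is merely smooth. Here it is applied to affine subspaces only. The curvature of $S$ is handled separately: at frequency $\delta^{-1}$, the measure $\sigma$ splits into caps of height $\delta$ which are almost orthogonal in $L^2$, and each cap is dominated by a flat plate. For a given $f$, the visibility lemma supplies a single field of ellipsoids which controls the averages of $f$ over all plates at once, whatever their shapes. A Marcinkiewicz splitting, whose threshold depends on both the point and the cap, then gives $1 < q < 2$ with no loss in the sum over $\delta$.

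\subsection{The finite type condition}

The hypersurface $S$ is of finite line type when each of its tangent lines has finite order of contact with it. Every closed, real analytic, convex hypersurface has this property. In the proof of theorem \ref{main}, the hypothesis serves only to show that boundedly many caps are active at a given frequency (lemma \ref{count}). Without it, the number of active caps is $O(\delta^{-\epsilon})$, which accounts for the loss of the endpoint in theorem \ref{smooth}.

\subsection{Notation and outline}

Let $d := n-1$, and let $B_r$ be the closed ball of radius $r$ about the origin in $\R^d$. After $S$ is dilated, $\sigma$ may be written as a finite sum of measures, each of which has the form
\begin{equation}
\int h \, d\mu = \int h(\gamma(\zeta)) \chi(\zeta) \, d\zeta, \qquad \gamma(\zeta) := (\zeta, \phi(\zeta)), \label{patch}
\end{equation}
in suitable Euclidean coordinates. Here $\phi$ is smooth and convex near $B_4$, $\gamma(B_4) \subset S$, and $\chi$ is smooth, nonnegative, and supported in $B_1$. Frequency variables are written $(\xi,\tau) \in \R^d \times \R$. Implicit constants may depend on $S$, $\chi$, $p$, $q$, and the integer $m$ of section \ref{capsec}, but never on scales, ellipsoids, or the functions being estimated.

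Fix a smooth real function $\beta$, supported where $\frac12 \leq |\tau| \leq 2$, such that $\sum_{j \in {\mathbb Z}} \beta(2^{-j}\tau)^2 = 1$ for $\tau \neq 0$. Let $\Delta_j$ be the operator with multiplier $\beta(2^{-j}\tau)$. Then
\begin{equation}
\mu * f = k * f + \sum_{j \geq 0} \Delta_j (\mu * \Delta_j f), \label{decomp}
\end{equation}
where $k \in L^1 \cap L^\infty$. One-dimensional Littlewood--Paley theory and the vector-valued Calder\'on--Zygmund theorem \cite{stein1970}, together with Fubini's theorem, give
\begin{equation}
\Big\| \Big( \sum_j |\Delta_j f|^2 \Big)^{\frac12} \Big\|_p \lesssim \|f\|_p, \qquad
\Big\| \sum_j \Delta_j h_j \Big\|_{1,\infty} \lesssim \Big\| \Big( \sum_j |h_j|^2 \Big)^{\frac12} \Big\|_1 \label{lp}
\end{equation}
for $1 < p < \infty$.

Section \ref{prelim} collects three independent facts: the necessity of \eqref{avg}, the construction of the field of ellipsoids, and the geometry of caps. Section \ref{reduction} bounds the operator by a geometric integral involving caps and ellipsoids. Section \ref{analysis} compares that integral with \eqref{avg} and completes the proofs of theorems \ref{main} and \ref{smooth}. Theorem \ref{middle} is proved in section \ref{final}.

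\section{Preliminaries} \label{prelim}

\subsection{Necessary conditions}

\begin{lemma} \label{necessity}
Let $1 < p \leq q < \infty$. If $T$ is bounded from $L^p$ to $L^q$, then \eqref{avg} holds with $A \lesssim \|T\|_{p \to q}^q$. Furthermore, \eqref{avg} implies \eqref{oberlin} with $\alpha = \frac1p - \frac1q$.
\end{lemma}
\begin{proof}
If $y \in z + R$, then $z + R \subset y + 2R$. Since $T\one_{2R}(y) = \sigma(y+2R)$,
\[ \|T \one_{2R}\|_q^q = \int_S \int_{z+2R} \sigma(y+2R)^{q-1} dy \, d\sigma(z) \geq |R| \int_S \sigma(z+R)^{q-1} d\sigma(z), \]
which gives the first assertion. For the second, restrict the integration to $z \in y+R$ to get $\sigma(y+R)^q \leq \int \sigma(z+2R)^{q-1} d\sigma(z)$.
\end{proof}

\subsection{Fields of ellipsoids}

For a $k \times n$ matrix $L$, let $J(L) := (\det LL^T)^{1/2}$. The following statement is the special case of the visibility lemma of \cite{gressman} in which the polynomial map is affine.

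\begin{visibility}
Let $\psi$ be a nonnegative Borel function on a cube $Q \subset \R^n$ with $\int \psi = 1$. There exist a nonnegative Borel function $\tilde\psi$, equal to $\psi$ almost everywhere, and a Borel field of $n \times n$ matrices $\omega(x)$ with $|\det \omega(x)| = 1$, such that
\[ \int_{\{x \in Q \, : \, Lx = c\}} \tilde\psi(x)^{1-\frac{k}{n}} \frac{J(L\omega(x))}{J(L)} \, d{\mathcal H}^{n-k}(x) \leq C_n \]
whenever $1 \leq k < n$, $L$ is a $k \times n$ matrix of rank $k$, and $c \in \R^k$.
\end{visibility}

It will be used in a form which treats convex bodies of all shapes simultaneously.

\begin{lemma} \label{field}
Let $\psi$ be as above and let $X := \{\psi > 0\}$. There is a Borel family of ellipsoids $R_x$, $x \in X$, such that $|R_x| = 1/\psi(x)$ and
\begin{equation}
\int_{X \cap (y+P)} \frac{dx}{|R_x \cap P|} \lesssim 1 \label{fieldineq}
\end{equation}
for every $y \in \R^n$ and every origin-symmetric convex body $P$. Consequently, for every $h$ vanishing outside $X$,
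\begin{equation}
\big\| \one_P * |h| \big\|_2^2 \lesssim |P| \int |h(x)|^2 |R_x \cap P| \, dx. \label{plate}
\end{equation}
The constants depend only on $n$.
\end{lemma}
\begin{proof}
Let $R_x$ be the image of the ball of unit volume under the matrix $M := \psi(x)^{-1/n} \omega(x)$. By John's theorem, there is an invertible matrix $L$ with $\{|Lv| \leq 1\} \subset P \subset \{|Lv| \leq \sqrt n\}$. For $I \subset \{1,\ldots,n\}$, let $L_I$ consist of the rows of $L$ indexed by $I$, and interpret $J$ of the empty matrix as $1$. The set $R_x \cap P$ contains a fixed dilate of $\{ |M^{-1}v|^2 + |Lv|^2 \leq 1 \}$. Expanding a determinant in principal minors therefore gives
\[ \frac{1}{|R_x \cap P|} \lesssim \frac{\det ( \mathrm{Id} + LM(LM)^T )^{\frac12}}{|\det M|} \leq \sum_I \psi(x)^{1-\frac{\# I}{n}} J(L_I \omega(x)). \]
The set $y+P$ is contained in $\{ |L_I(x-y)| \leq \sqrt n \}$. For $0 < \# I < n$, the coarea formula and the visibility lemma show that the corresponding term has bounded integral over $X \cap (y+P)$. The two remaining terms are $\psi$ and $|\det L|$, for which the same is evident. This proves \eqref{fieldineq}. By Cauchy--Schwarz and \eqref{fieldineq},
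\[ (\one_P * |h|)(y)^2 \lesssim \int_{y+P} |h(x)|^2 |R_x \cap P| \, dx, \]
and integration in $y$ gives \eqref{plate}.
\end{proof}

\subsection{The geometry of caps} \label{capsec}

For hypersurfaces of finite line type, the facts in this subsection go back to \cite{bnw}. Proofs are given because theorem \ref{smooth} requires them for truncated caps.

For $\zeta \in B_2$, let $D_\zeta(v) := \phi(\zeta+v) - \phi(\zeta) - \nabla\phi(\zeta) \cdot v$. This is a nonnegative convex function of $v$. Fix an integer $m \geq 3$ and $v \in B_2$, and let $g(s) := D_\zeta(sv)$. On $[-1,1]$, the function $g''$ differs by $O(|v|^m)$ from its Taylor polynomial $\pi$ of degree $m-3$. Since $g(1) = \int_0^1 (1-s) |g''(s)| ds$, the equivalence of norms on polynomials gives
\begin{equation}
\sup_{[-1,1]} |\pi| + \sup_{[-1,1]} |g''| \lesssim D_\zeta(v) + |v|^m. \label{onevar}
\end{equation}

If $S$ is of finite line type, compactness allows $m$ to be chosen so that $\sum_{k=2}^m |\partial_e^k \phi(\zeta)| \gtrsim 1$ for all $\zeta \in B_2$ and all unit vectors $e$. Then \eqref{onevar}, with $m+1$ in place of $m$, shows that
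\begin{equation}
D_\zeta(v) \gtrsim |v|^m \label{finitetype}
\end{equation}
for small $v$, and convexity extends this to all $v \in B_2$. This choice of $m$ is understood whenever finite line type is assumed. Otherwise $m$ is arbitrary.

For $0 < \delta \leq 1$, define the symmetric convex body
\[ C(\zeta,\delta) := \set{ v \in \R^d }{ |v|^m \leq \delta, \ D_\zeta(v) \leq \delta, \ D_\zeta(-v) \leq \delta }, \]
which increases with $\delta$. Let $\|\cdot\|_{\zeta,\delta}$ be the norm whose unit ball is $C(\zeta,\delta)$.

\begin{lemma} \label{caps}
Let $\zeta, \zeta' \in B_2$, let $L \geq 1$, and put $M := m(m+1)$.
\begin{enumerate}
\item If $v \in B_2$, then $\|v\|_{\zeta,\delta}^2 \lesssim 1 + \delta^{-1} ( D_\zeta(v) + |v|^m )$.
\item If $\|w\|_{\zeta,\delta} \leq L$, $\zeta + w \in B_4$, and $v_1,\ldots,v_k \in C(\zeta,\delta)$, then
\[ |\partial_{v_1} \cdots \partial_{v_k} D_\zeta(w)| \lesssim_k L^m \delta. \]
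\item If $\|\zeta'-\zeta\|_{\zeta,\delta} \leq L$, then $L^{-M} \|\cdot\|_{\zeta,\delta} \lesssim \|\cdot\|_{\zeta',\delta} \lesssim L^M \|\cdot\|_{\zeta,\delta}$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{onevar}, $D_\zeta(\pm sv) + |sv|^m \lesssim s^2 (D_\zeta(v) + |v|^m)$ for $0 \leq s \leq 1$. This is part 1.

For part 2, write $D_\zeta$ as its Taylor polynomial of degree $m-1$ plus a remainder. The remainder obeys the stated bound because $|w| \leq L\delta^{1/m}$ and $|v_i| \leq \delta^{1/m}$. The polynomial is $O(\delta)$ on $C(\zeta,\delta)$. It therefore obeys the bound as well, by John's theorem and the equivalence of norms on polynomials.

For part 3, apply part 2 with $k=2$ to obtain $D_{\zeta'}(\pm v) \lesssim L^m \delta$ for all $v \in C(\zeta,\delta)$. By convexity, $\|\cdot\|_{\zeta',\delta} \lesssim L^m \|\cdot\|_{\zeta,\delta}$. In particular $\|\zeta-\zeta'\|_{\zeta',\delta} \lesssim L^{m+1}$, and the other inequality follows on exchanging the two points.
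\end{proof}

Now let $\delta = 2^{-j}$, $j \geq 0$, and fix a small constant $c > 0$. Choose a maximal set of points $\zeta_\theta$ in the support of $\chi$ such that the sets $\zeta_\theta + c\,C(\zeta_\theta,\delta)$ are disjoint. Put
\[ C_\theta := C(\zeta_\theta,\delta), \qquad \theta := \zeta_\theta + C_\theta \subset B_2, \]
and let $\Theta_j$ be the resulting finite family of caps. By part 3 of lemma \ref{caps}, the sets $\zeta_\theta + \frac12 C_\theta$ cover the support of $\chi$ and the caps in $\Theta_j$ have bounded overlap. The usual construction of a partition of unity then gives $\chi = \sum_{\theta \in \Theta_j} \chi_\theta$, where $\chi_\theta \geq 0$ is supported in $\theta$ and $|\partial_{v_1} \cdots \partial_{v_k} \chi_\theta| \lesssim_k 1$ for $v_i \in C_\theta$.

Let $\mu_\theta$ be the measure \eqref{patch} with $\chi_\theta$ in place of $\chi$. Associate to $\theta \in \Theta_j$ the plate
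\[ P_\theta := \set{ (v,s) \in \R^d \times \R }{ v \in C_\theta, \ |s - \nabla\phi(\zeta_\theta) \cdot v| \leq \delta }, \]
so that $|P_\theta| = 2\delta|\theta|$ and $\gamma(\theta) \subset \gamma(\zeta_\theta) + P_\theta$. Define also
\[ \rho_\theta(\xi,\tau) := \sup_{v \in C_\theta} |(\xi + \tau \nabla\phi(\zeta_\theta)) \cdot v|. \]
When $|\tau| \leq 2/\delta$, part 2 of lemma \ref{caps} shows that the derivatives of the function $e^{-i\tau D_{\zeta_\theta}(v)} \chi_\theta(\zeta_\theta+v)$ along vectors in $C_\theta$ are bounded. Integration by parts therefore yields, for every $K$,
\begin{equation}
|\widehat{\mu_\theta}(\xi,\tau)| \lesssim_K |\theta| \, (1+\rho_\theta(\xi,\tau))^{-K}, \qquad |\tau| \leq 2/\delta. \label{decay}
\end{equation}

\begin{lemma} \label{count}
Let $N_j := 1$ if $S$ is of finite line type, and let $N_j := 2^{jd/m}$ otherwise. With $K_0 := 2dM+1$,
\[ \sum_{\theta \in \Theta_j} (1+\rho_\theta(\xi,\tau))^{-K_0} \lesssim N_j \qquad \mbox{whenever } |\tau| \geq 2^{j-1}. \]
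\end{lemma}
\begin{proof}
It suffices to show that, for $L \geq 1$, at most $O(N_j L^{2dM})$ caps satisfy $\rho_\theta \leq L$. If $S$ is not of finite line type, first sort the caps into $O(N_j)$ groups, in each of which the centers form a set of diameter at most $\delta^{1/m}$. Otherwise use a single group.

Let $\zeta$ and $\zeta'$ be the centers of two caps in the same group with $\rho_\theta \leq L$. Put $v := \zeta'-\zeta$, and let $t$ be the larger of $\|v\|_{\zeta,\delta}$ and $\|v\|_{\zeta',\delta}$. Then
\[ D_\zeta(v) + D_{\zeta'}(-v) = (\nabla\phi(\zeta') - \nabla\phi(\zeta)) \cdot v \leq \frac{2Lt}{|\tau|} \leq 4\delta L t. \]
Moreover $|v|^m \lesssim \delta + D_\zeta(v)$, either by the choice of groups or by \eqref{finitetype}. Part 1 of lemma \ref{caps} now gives $t^2 \lesssim 1 + Lt$, so $t \lesssim L$. By part 3, all such caps in the group lie in $\zeta + O(L^M) C(\zeta,\delta)$, and each has measure $\gtrsim L^{-dM} |C(\zeta,\delta)|$. Their bounded overlap completes the count.
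\end{proof}

\section{Reduction to a geometric integral} \label{reduction}

For an ellipsoid $R$, a cap $\theta \in \Theta_j$, and $\zeta \in \R^d$, define
\[ g_\theta(R) := 2^j |R \cap P_\theta|, \qquad G_R(\zeta) := \sup_{j \geq 0} \ \sup_{\theta \in \Theta_j} \one_\theta(\zeta) \, g_\theta(R). \]
In this section $X$ and $\{R_x\}_{x \in X}$ are as in lemma \ref{field}. The first estimate concerns a single scale. It is important that each cap be allowed to act on a different function.

\begin{lemma} \label{ltwo}
Suppose that the functions $h_\theta \in L^2$, $\theta \in \Theta_j$, vanish outside $X$. Then
\[ \Big\| \Delta_j \sum_{\theta \in \Theta_j} \mu_\theta * h_\theta \Big\|_2^2 \lesssim N_j \sum_{\theta \in \Theta_j} |\theta| \int |h_\theta(x)|^2 g_\theta(R_x) \, dx. \]
\end{lemma}
\begin{proof}
The support function of $P_\theta$ is $H_\theta := \rho_\theta + \delta|\tau|$, so $1+H_\theta \approx 1+\rho_\theta$ on the support of $\beta(\delta\tau)$. Apply Plancherel's theorem, then \eqref{decay}, and then Cauchy--Schwarz in $\theta$ together with lemma \ref{count}. The left-hand side is found to be at most a constant times
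\[ N_j \sum_{\theta \in \Theta_j} |\theta|^2 \int |\widehat{h_\theta}|^2 (1+H_\theta)^{-n-1} d\xi \, d\tau. \]
On the polar body $P_\theta^\circ = \{H_\theta \leq 1\}$, one has $|\widehat{\one_{P_\theta}}| \geq (\cos 1) |P_\theta|$. Modulating $h_\theta$ does not change its absolute value, so for every $\eta \in \R^n$,
\[ \int_{\eta + P_\theta^\circ} |\widehat{h_\theta}|^2 \lesssim |P_\theta|^{-2} \big\| \one_{P_\theta} * |h_\theta| \big\|_2^2 \lesssim \int |h_\theta(x)|^2 \frac{|R_x \cap P_\theta|}{|P_\theta|} \, dx, \]
the last step being \eqref{plate}. The set $2^k P_\theta^\circ$ is covered by $O(2^{kn})$ translates of $P_\theta^\circ$, so the same bound holds for $\int |\widehat{h_\theta}|^2 (1+H_\theta)^{-n-1}$. Since $|P_\theta| = 2^{1-j} |\theta|$, the lemma follows.
\end{proof}

\begin{theorem} \label{weighted}
Let $1 < q \leq 2$. Let $f_j$, indexed by a finite set of integers $j \geq 0$, be bounded Borel functions vanishing outside $X$. Put $F := (\sum_j |f_j|^2)^{1/2}$ and $N := \max_j N_j$. Then
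\[ \Big\| \sum_j \Delta_j (\mu * f_j) \Big\|_q^q \lesssim N \int_X F(x)^q \int G_{R_x}(\zeta)^{q-1} d\zeta \, dx. \]
\end{theorem}
\begin{proof}
Let $u$ be the function on the left, and abbreviate $G := G_{R_x}(\zeta)$. Fix $\lambda > 0$. For $\theta \in \Theta_j$, write $f_j = b_\theta + h_\theta$, where $b_\theta$ is the restriction of $f_j$ to the set of $x$ for which $F(x) g_\theta(R_x) > \lambda$. Then $u = u_1 + u_2$, where
\[ u_1 := \sum_j \Delta_j \sum_{\theta \in \Theta_j} \mu_\theta * b_\theta, \qquad u_2 := \sum_j \Delta_j \sum_{\theta \in \Theta_j} \mu_\theta * h_\theta. \]

To estimate $u_1$, note that
\[ \sum_{\theta \in \Theta_j} \mu_\theta * b_\theta (y) = \int \sum_{\theta \in \Theta_j} \chi_\theta(\zeta) b_\theta(y - \gamma(\zeta)) \, d\zeta, \]
and that, for each $x$ and $\zeta$,
\[ \Big| \sum_{\theta \in \Theta_j} \chi_\theta(\zeta) b_\theta(x) \Big| \leq \chi(\zeta) \, |f_j(x)| \, \one_{FG > \lambda}. \]
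The last factor does not depend on $j$. Minkowski's inequality in $L^1(\ell^2)$ and the weak-type bound in \eqref{lp} therefore give
\begin{equation}
|\{ |u_1| > \lambda \}| \lesssim \lambda^{-1} \iint F \, \one_{FG > \lambda} \, d\zeta \, dx. \label{bad}
\end{equation}

The terms of $u_2$ with different $j$ are almost orthogonal. Write $|\theta| = \int \one_\theta \, d\zeta$ in lemma \ref{ltwo}. If $\zeta \in \theta$ and $h_\theta(x) \neq 0$, then $g_\theta(R_x) \leq \min\{G, \lambda/F\}$. Since each family $\Theta_j$ has bounded overlap,
\begin{equation}
\|u_2\|_2^2 \lesssim N \iint \sum_j |f_j|^2 \min\Big\{ G, \frac{\lambda}{F} \Big\} d\zeta \, dx = N \iint F \min\{FG,\lambda\} \, d\zeta \, dx. \label{good}
\end{equation}

If $q = 2$, the theorem is \eqref{good} with $\lambda = \infty$, in which case $u_1 = 0$. If $q < 2$, combine \eqref{bad} and \eqref{good} to obtain
\[ |\{ |u| > 2\lambda \}| \lesssim N \lambda^{-2} \iint F \min\{FG,\lambda\} \, d\zeta \, dx. \]
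Multiply by $\lambda^{q-1}$ and integrate in $\lambda$. The conclusion follows from the identity
\[ \int_0^\infty \lambda^{q-3} \min\{s,\lambda\} \, d\lambda = \frac{s^{q-1}}{(q-1)(2-q)}. \qedhere \]
\end{proof}

\section{Analysis of the geometric integral} \label{analysis}

It remains to compare $G_R(\zeta)$ with $\sigma(\gamma(\zeta)+R)$. A pointwise bound can fail where a thin ellipsoid is tangent to $S$, but the distribution functions can be compared.

\begin{lemma} \label{compare}
There is a constant $c > 0$ such that, for all ellipsoids $R$ and all $t > 0$,
\[ |\{ G_R > t \}| \lesssim \sigma \big( \set{z \in S}{\sigma(z+R) > ct} \big). \]
In particular, $\int G_R^{q-1} d\zeta \lesssim \int_S \sigma(z+R)^{q-1} d\sigma(z)$ for $q > 1$.
\end{lemma}
\begin{proof}
Consider a single cap $\theta$ and let $g := g_\theta(R)$. By a packing argument, $P_\theta$ can be covered by $O(|P_\theta|/|R \cap P_\theta|) = O(|\theta|/g)$ translates of $\frac12 (R \cap P_\theta)$. The same is then true of $\gamma(\theta)$. If one of these translates contains a point $z$ with $\sigma(z+R) \leq cg$, then it is contained in $z+R$, and so its $\sigma$-measure is at most $cg$. Hence the set of $\zeta \in \theta$ with $\sigma(\gamma(\zeta)+R) \leq cg$ has measure $O(c|\theta|)$. For small $c$, it follows that every cap with $g_\theta(R) > t$ has at least half of its measure in the set
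\[ E := \set{\zeta \in B_2}{\sigma(\gamma(\zeta)+R) > ct}. \]

The union of these caps is $\{G_R > t\}$. Go through them in order of increasing $j$, and select each cap which is disjoint from all those previously selected. Each of the caps $\theta' \in \Theta_{j'}$ under consideration then meets a selected cap $\theta \in \Theta_j$ with $j \leq j'$. If $\zeta$ is a common point, part 3 of lemma \ref{caps} gives
\[ C_{\theta'} \subset O(1) C(\zeta,2^{-j'}) \subset O(1) C(\zeta,2^{-j}) \subset O(1) C_\theta, \]
so $\theta'$ lies in a bounded dilate of $\theta$. The selected caps are disjoint, and therefore $|\{G_R > t\}| \lesssim |E| \leq \sigma(\gamma(E))$.
\end{proof}

\begin{proof}[Proofs of theorems \ref{main} and \ref{smooth}]
Necessity was shown in lemma \ref{necessity}. Assume \eqref{avg}. Taking $R$ to be a fixed large ball shows that $A \gtrsim 1$, so the term $k * f$ in \eqref{decomp} is controlled by Young's inequality.

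Let $f_j$ be finitely many bounded, compactly supported Borel functions, with $F$ and $N$ as in theorem \ref{weighted}, and normalize so that $\|F\|_p = 1$. Apply lemma \ref{field} to $\psi := F^p$, so that $|R_x| = F(x)^{-p}$. Theorem \ref{weighted}, lemma \ref{compare}, and \eqref{avg} give
\[ \Big\| \sum_j \Delta_j (\mu * f_j) \Big\|_q^q \lesssim NA \int_X F^q |R_x|^{\frac{q}{p}-1} dx = NA \int F^p dx = NA. \]
For a Schwartz function $f$, apply this to the restrictions of $\Delta_j f$ to a large cube, and let the cube exhaust $\R^n$. By \eqref{lp},
\begin{equation}
\Big\| \sum_{j \in {\mathcal J}} \Delta_j (\mu * \Delta_j f) \Big\|_q \lesssim \Big( A \max_{j \in {\mathcal J}} N_j \Big)^{\frac1q} \|f\|_p \label{partial}
\end{equation}
for every finite set ${\mathcal J}$ of nonnegative integers. If $S$ is of finite line type, then $N_j = 1$ for all $j$, and theorem \ref{main} follows from \eqref{decomp}.

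For theorem \ref{smooth}, let $T_j f := \Delta_j (\mu * \Delta_j f)$. This operator does not depend on $m$, so \eqref{partial} gives $\|T_j\|_{p \to q} \lesssim_\epsilon 2^{\epsilon j}$ for every $\epsilon > 0$. By lemma \ref{necessity}, \eqref{oberlin} holds with some $\alpha > 0$. This rules out contact of infinite order between $S$ and any hyperplane. Consequently $\widehat\mu$ decays at some positive power rate (Stein \cite{stein1993}, chapter VIII, theorem 2), and $\|T_j\|_{2 \to 2}$ decays exponentially in $j$. Since $\|T_j\|_{1 \to 1} \lesssim 1$, the same is true of $\|T_j\|_{q \to q}$. For $p < r \leq q$, interpolation with $\epsilon$ sufficiently small shows that $\sum_j \|T_j\|_{r \to q} < \infty$.
\end{proof}

\section{Exponents on opposite sides of 2} \label{final}

\begin{proof}[Proof of theorem \ref{middle}]
Only sufficiency is at issue, and one may assume $\alpha > 0$. By duality and interpolation, it is enough to treat $q = 2$ and $\frac1p = \frac12 + \alpha$. By compactness, $\chi$ may be taken to be supported in a small neighborhood of $\zeta = 0$. Let $\nu := \alpha/(1-\alpha)$. The graph over $\zeta + C(\zeta,h)$ lies in a plate of volume $2h|C(\zeta,h)|$, so \eqref{oberlin} implies
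\begin{equation}
|C(\zeta,h)| \lesssim h^\nu, \qquad 0 < h \leq 1. \label{capsize}
\end{equation}

By a theorem of Schulz \cite{schulz}, there are dilations $\Lambda_h$, of the form $\mathrm{diag}(h^{1/a_i})$ in a suitable basis, such that $h^{-1} D_0(\Lambda_h v)$ converges in $C^2_{\mathrm{loc}}$, as $h \to 0$, to a convex polynomial $Q(v)$. This polynomial is positive away from the origin and satisfies $Q(\Lambda_h v) = hQ(v)$. The Hessian matrix of $Q$ is nonzero at every $v \neq 0$. Otherwise it would vanish along the curve $h \mapsto \Lambda_h v$, forcing $\nabla Q(v) = \nabla Q(0) = 0$ and hence $Q(v) = 0$.

Write $\langle \cdot,\cdot \rangle_\zeta$ for the Hessian form of $\phi$ at $\zeta$. If $h$ is small and $h/2 < D_0(\zeta) \leq h$, then $\Lambda_h^{-1}\zeta$ lies in the compact set $\{\frac14 \leq Q \leq 2\}$. There is thus a unit vector $e$ such that $w := \Lambda_h e$ satisfies
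\begin{equation}
\langle w,w \rangle_\zeta \gtrsim h, \qquad \|w\|_{0,h} \lesssim 1. \label{direction}
\end{equation}
The second bound follows from $D_0(w) \lesssim h$, \eqref{finitetype}, and part 1 of lemma \ref{caps}.

Fix $\delta = 2^{-j}$. For dyadic $h \geq \delta$, let $\Theta_{j,h}$ consist of those $\theta \in \Theta_j$ for which $h/2 < \max\{\delta, D_0(\zeta_\theta)\} \leq h$. By \eqref{finitetype} and lemma \ref{caps}, both $\theta$ and $C_\theta$ are then contained in $O(1) C(0,h)$. The union of the caps in $\Theta_{j,h}$ therefore has measure $\lesssim h^\nu$. Furthermore,
\begin{equation}
|\theta| \lesssim h^\nu (\delta/h)^{\frac12}, \qquad \theta \in \Theta_{j,h}. \label{smallcap}
\end{equation}
When $h = \delta$, this is \eqref{capsize}. When $h > \delta$, choose $w$ as in \eqref{direction} for $\zeta = \zeta_\theta$, and let $\ell(v) := \langle v,w \rangle_\zeta / \langle w,w \rangle_\zeta$. By part 2 of lemma \ref{caps}, $\langle v,v \rangle_\zeta \lesssim \delta$ on $C_\theta$, so Cauchy--Schwarz gives $|\ell| \lesssim (\delta/h)^{1/2}$ there. Since $\ell(w) = 1$, the set $C_\theta$ lies in a slab of relative width $O((\delta/h)^{1/2})$ in the convex body $O(1) C(0,h)$. This proves \eqref{smallcap}.

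Consider convolution with $\Delta_j \sum_{\theta \in \Theta_{j,h}} \mu_\theta$. Its norm on $L^2$ is $\lesssim h^\nu (\delta/h)^{1/2}$, by \eqref{decay}, lemma \ref{count}, and \eqref{smallcap}. Its kernel at $(\zeta,s)$ equals
\[ \delta^{-1} \check\beta\big( \delta^{-1} (s - \phi(\zeta)) \big) \sum_{\theta \in \Theta_{j,h}} \chi_\theta(\zeta), \]
so its norm from $L^1$ to $L^2$ is $\lesssim (h^\nu/\delta)^{1/2}$. By interpolation, its norm from $L^p$ to $L^2$ is at most a constant times
\[ \big( h^\nu (\delta/h)^{\frac12} \big)^{1-2\alpha} (h^\nu/\delta)^{\alpha} = (\delta/h)^{\frac12 - 2\alpha}. \]
Because $\alpha < \frac14$, the sum over dyadic $h \geq \delta$ is bounded independently of $j$. Finally, since $1 < p \leq 2$, orthogonality, Minkowski's inequality, and \eqref{lp} give
\[ \Big\| \sum_{j \geq 0} \Delta_j (\mu * \Delta_j f) \Big\|_2^2 \lesssim \sum_{j \geq 0} \|\Delta_j f\|_p^2 \lesssim \|f\|_p^2. \qedhere \]
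\end{proof}

\end{document}
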